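# Convergence of the conservative Fourier–Hermite method for the Vlasov–Maxwell system, with sharp resolution and collision thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fourier–Hermite method with a fixed, asymmetrically weighted basis has been used in plasma physics since the 1960s. It is exactly conservative, but it has lacked a convergence theory in the collisionless case. We prove convergence for the nonlinear Vlasov–Maxwell system in three space and three velocity dimensions, for large data and on any interval of smooth existence. With Hermite degree $N$ and largest wavenumber $K$, the fields and all moments converge spectrally if $N\gtrsim K^2$. This holds even when the Hermite series of the solution diverges. For a basis that satisfies Grad's condition, the entire computed distribution converges if the usual artificial collisions have strength $\nu\gtrsim\sqrt N$. Counterexamples show that both thresholds are sharp in order. For Vlasov–Poisson, we also prove that the Hermite moment hierarchy converges in the full norm without collisions.

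## 1. Introduction and results

### 1.1 Previous work

There are two classical Hermite discretizations of the Vlasov equation [16]. The *symmetrically weighted* one is $L^2$-stable, but cannot conserve mass, momentum and energy together. The *asymmetrically weighted* (AW) one [1, 11] has all three conservation laws, and its lowest unknowns are the fluid moments. It underlies the Vlasov–Maxwell codes [8, 14]. However, it can be numerically unstable [7, 16].

The best previous convergence results concern the one-dimensional Vlasov–Poisson system, and they treat other schemes.

- Manzini, Funaro and Delzanno [15] treat the symmetrically weighted and Legendre methods on a bounded velocity interval.
- Bessemoulin-Chatard and Filbet [2] treat an AW basis whose temperature increases with time.
- Dai [6] keeps the AW trial functions but changes the test functions to obtain a Galerkin method.

Methods with artificial collisions are studied in [9, 10]. The absence of a stability or error estimate for the classical AW method is noted in [6, 14]. This paper treats that method.

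### 1.2 The equations and the scheme

For $x\in\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ and $v\in\mathbb R^3$, write $U=(E,B)$ and $F_U=E+v\times B$. Consider

$$
\partial_tf+v\cdot\nabla_xf+F_U\cdot\nabla_vf=0,\qquad
\partial_tE=\nabla\times B-\int vf\,dv-J_a,\qquad \partial_tB=-\nabla\times E. \tag{1}
$$

Here $J_a$ is a given smooth, divergence-free applied current, usually zero. The constraints $\nabla\cdot E=\int f\,dv-1$ and $\nabla\cdot B=0$ are propagated.

Let $M$ be a Gaussian probability density with mean $u$ and covariance $\operatorname{diag}(\alpha_i^2)$, and put $\alpha=\max\alpha_i$. Let $p_n$, $n\in\mathbb N^3$, be its orthonormal Hermite polynomials. We write $\hat g_n=\int gp_n\,dv$ and $|n|=n_1+n_2+n_3$.

Let $\Lambda$ be $\{|n|\le N\}$ or $\{0,\dots,N\}^3$. Let $\Pi$ be the Fourier projection onto a symmetric set of wavenumbers lying between the balls of radii $K/2$ and $K$.

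The scheme seeks $f_h=M\sum_{n\in\Lambda}\hat f_{h,n}p_n$ and $U_h$, both in the range of $\Pi$, such that

$$
\Pi\int\big(\partial_tf_h+v\cdot\nabla_xf_h+F_{U_h}\cdot\nabla_vf_h+\varepsilon Qf_h\big)p_n\,dv=0\qquad(n\in\Lambda). \tag{2}
$$

The field $U_h$ solves Maxwell's equations with current $\int vf_h\,dv+\Pi J_a$. Initially $\hat f_{h,n}=\Pi\hat f_n$ and $U_h=\Pi U$.

The optional term $\varepsilon Q$ is the artificial collision operator of [4, 8]. For a fixed integer $\ell\ge3$, it is defined by

$$
(\widehat{Qg})_n=\sum_{i}q(n_i)\,\hat g_n,\qquad q(j)=j(j-1)\cdots(j-\ell+1),\qquad \varepsilon=\nu/q(N).
$$

### 1.3 Results

Let $M_\theta$ be the centred Gaussian with covariance $\theta I$, and let $L^2_\theta=L^2(dv/M_\theta)$. Write $\|\cdot\|_\theta$ for the norm of $L^2_xL^2_\theta$. The symbol $\|\cdot\|$ denotes the $L^2_x$ norm of a field or of an $\ell^2$-valued function.

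Let $\mathbb P_m$ be the polynomials in $v$ of degree at most $m$. Let $P_{m,\theta}g$ be the element of $M_\theta\mathbb P_m$ that has the same moments as $g$ up to order $m$. This is the orthogonal projection in $L^2_\theta$. Put $P_m=P_{m,1}$.

We assume that the solution of (1) satisfies, for some $s>3/2$ and $\theta_0>0$,

$$
U\in C([0,T];H^s),\qquad f,\ \nabla_vf\in C([0,T];H^s_xL^2_{\theta_0}). \tag{H}
$$

No smallness is assumed. Constants may depend on the solution and on $T$, but not on $N$, $K$ or $\nu$.

**Theorem 1 (any basis).** *Assume (H), let $\nu=0$, and fix $\theta>\max(\theta_0,\alpha^2)$. There are $A,\sigma,C>0$ with the following property. If $K$ is large and $N\ge AK^2$, the scheme has a solution on $[0,T]$, and with $m=\lfloor\sigma^2N\rfloor$,*

$$
\sup_{t\le T}\Big(\|U_h-U\|+\|P_{m,\theta}(f_h-f)\|_\theta\Big)\le CK^{-s}. \tag{3}
$$

Thus the fields and every velocity moment converge at the rate of best Fourier approximation in $H^s$. The post-processed distribution $P_{m,\theta}f_h$ converges to $f$.

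The plasma may be much hotter than the basis. In that case the Hermite series of $f$ diverges, but (3) still holds. Grad's condition for convergence of that series is $f\in L^2(dv/M)$. Under a strict form of this condition we obtain more.

**Theorem 2 (matched basis).** *Let $M=M_1$, assume (H) with $\theta_0<1$, and fix any $A>T^2$. Let $K$ be large and $N\ge AK^2$.*

*(a) If $\nu=0$, then (3) holds with $\theta=1$ and any fixed $\sigma\in(0,1-T/\sqrt A)$.*

*(b) Suppose also that $\partial_v^\beta f\in C([0,T];L^2_xL^2_{\theta_0})$ for $|\beta|\le2\ell$. There is $C_*$ such that, for $C_*\sqrt N\le\nu\le N$,*

$$
\sup_{t\le T}\big(\|U_h-U\|+\|f_h-f\|_1\big)\le C\big(K^{-s}+\nu N^{-\ell}\big).
$$

**Theorem 3 (sharpness).** *Let $M=M_1$ and $T>0$. Take any sequence of parameters $(N,K,\nu)$ with $N\to\infty$ and $K\ge2$. In each case below there is a smooth, nonnegative, global solution of (1) with the stated property. It satisfies the regularity hypotheses of Theorem 2 for every $s$.*

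*(a) If $\nu=0$ and $N/K^2\to0$, the computed moment $\int v_3^2f_h\,dv$ is unbounded in $L^\infty(0,T;L^1_x)$. Here $J_a=J_a(t)$.*

*(b) If $0\le\nu\le c_*\sqrt N$, where $c_*>0$ depends only on $\ell$, then $f_h$ is unbounded in $L^1((0,T)\times\mathbb T^3\times[-1,1]^3)$. Here $J_a=0$, and one may also take $\Pi=I$.*

By (b), the projection in (3) cannot be removed. The collisionless method computes the right fields and moments even though its highest modes may blow up.

Theorems 1 and 2 also hold for the Vlasov–Poisson system, where $B=0$, $E=-\nabla\Psi$ and $-\Delta\Psi=\int f\,dv-1$. The scheme then computes $E_h$ from $f_h$ in the same way. For this system, in contrast with Theorem 3(b), the Hermite truncation by itself is stable.

**Theorem 4 (Vlasov–Poisson moment hierarchy).** *Let $M=M_1$, $\Pi=I$ and $\nu=0$. Let $f$ solve Vlasov–Poisson, with $\partial_v^\beta f\in C([0,T];H^2_xL^2_1)$ for $|\beta|\le r$, where $r\ge4$. For large $N$, the scheme has a solution on $[0,T]$, and*

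$$
\sup_{t\le T}\|f_h-f\|_1\le CN^{-(r-1)/2}.
$$

**Scope.** Time is not discretized, as in [2, 15]. We do not claim that the constant $T^2$ is optimal. Theorem 3(a) uses an applied current, and it leaves open whether the fields themselves can diverge when $N\ll K^2$.

**Method.** We compare the scheme with an auxiliary stable closure of the same moment equations, built from the increasing temperature of [2]. The difference between the two is forced only at degrees $|n|\ge N$. We show that it travels towards low degrees at finite speed in the variable $\sqrt{|n|}$, up to an error $e^{-cN}$. This error is small enough to overcome the instability. Such propagation is familiar from the linear theory of recurrence [13]. Our nonlinear estimate uses exponential weights in the manner of Combes and Thomas [5].

## 2. Preliminaries

We identify operators with their matrices on Hermite coefficients. Define

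$$
(a_iy)_n=\sqrt{n_i+1}\,y_{n+\mathsf e_i},\qquad (a_i^*y)_n=\sqrt{n_i}\,y_{n-\mathsf e_i}.
$$

Then $v_i=u_i+\alpha_i(a_i+a_i^*)$ and $\partial_{v_i}=-a_i^*/\alpha_i$. Call $\{|n|=j\}$ *level $j$*. These formulas give two facts.

**(F1)** For $k\in\mathbb R^3$, the operator $k\cdot a$ maps level $j$ to level $j-1$, with norm at most $|k|\sqrt j$.

**(F2)** The matrix $\mathcal F[U]$ of $F_U\cdot\nabla_v$ is linear in $U$. It maps level $j$ to levels $j,j+1,j+2$, with norm at most $C|U|(j+1)$. If $M=M_1$, it is the sum of $-E\cdot a^*$ and a skew-symmetric, level-preserving magnetic part.

Since $|(a_i^*)^ry|^2\ge\sum_n n_i^r|y_n|^2$, we also have

$$
\|(I-P_{m,\theta})g\|_\theta\le Cm^{-r/2}\sum_i\|\partial_{v_i}^rg\|_\theta. \tag{4}
$$

We use Sobolev embeddings and Bernstein's inequality $\|\Pi g\|_{L^\infty_x}\le CK^{3/2}\|g\|_{L^2_x}$ for Hilbert-valued functions.

**Lemma 5.**

*(i) For each $\theta$ there is $\rho\ge1$ such that $\sum_n\rho^{-2|n|}|\hat g_n|^2\le C\int g^2/M_\theta\,dv$. If $M=M_\theta$, one can take $\rho=1$.*

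*(ii) If $M=M_1$ and $\theta$ is close enough to $1$, then $\langle Qg,g\rangle_\theta\ge-C\|g\|_\theta^2$ for all $g\in\bigcup_LM_\theta\mathbb P_L$.*

*Proof.* (i) The standard one-dimensional polynomials satisfy $\sum_jp_j(y)z^j/\sqrt{j!}=e^{yz-z^2/2}$. Cauchy's estimate on $|z|=\sqrt j$ gives, for every $\eta>0$,

$$
|p_j(y)|\le e^{|y|\sqrt j+j/2}\le C_\eta^je^{\eta y^2}.
$$

Hence $\int p_n^2M_\theta\le C^{|n|+1}$, and Cauchy–Schwarz proves the claim. The case $M=M_\theta$ is Parseval's identity.

(ii) We have $Q=\sum_i(a_i^*)^\ell a_i^\ell$. Let $b_i,b_i^*$ be the operators associated with $M_\theta$, and put $\eta=1-1/\theta$. Then $a_i^*=\theta^{-1/2}b_i^*$ and $a_i=\theta^{1/2}(b_i+\eta b_i^*)$, so

$$
\langle Qg,g\rangle_\theta=\sum_i\langle(b_i+\eta b_i^*)^\ell g,\,b_i^\ell g\rangle_\theta .
$$

Any word of length $\ell$ in $b_i,b_i^*$, applied to $g$, has norm at most $C(\|b_i^\ell g\|_\theta+\|g\|_\theta)$. For small $|\eta|$, Young's inequality absorbs the terms containing $\eta$. ∎

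## 3. An auxiliary closure

Fix $\theta_0<\theta_1<\theta_2$, and let $\theta(t)$ increase affinely from $\theta_1$ to $\theta_2$ on $[0,T]$. We consider two cases:

- $\varepsilon=0$;
- $f$ and $M$ are as in Theorem 2(b), $0<\varepsilon\le K^{-2}$, $\theta_2=1$, and Lemma 5(ii) holds on $[\theta_1,1]$.

Put $\delta_K=K^{-s}+\varepsilon$. For an integer $L$, write $P=P_{L,\theta(t)}$. Seek $g(t)\in M_{\theta(t)}\mathbb P_L$ and $V=(E_V,B_V)$, in the range of $\Pi$, such that

$$
\Pi\int\big(\partial_tg+v\cdot\nabla_xg+F_V\cdot\nabla_vg+\varepsilon Qg\big)p\,dv=0\qquad(p\in\mathbb P_L). \tag{5}
$$

Here $V$ solves Maxwell's equations with current $\int vg\,dv+\Pi J_a$. Initially $g=\Pi Pf$ and $V=\Pi U$. This is a finite system of ordinary differential equations.

**Proposition 6.** *If $K$ is large and $L\ge L_0(K)$, this system has a solution on $[0,T]$, and*

$$
\|g-f\|_{\theta_2}+\|V-U\|\le C\delta_K,\qquad \|V\|_{L^\infty}+\|g\|_{L^\infty_xL^2_{\theta_2}}\le C,
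$$

*with $C$ independent of $K$, $L$ and $\varepsilon$.*

*Proof.* Put $\xi=g-\Pi Pf$ and $W=V-\Pi U$. Work on the maximal interval on which $\|W\|_{L^\infty}\le1$. On this interval $\|V\|_{L^\infty}\le C$.

The function $(I-P)f$ annihilates $\mathbb P_L$ at every time. The transposes of $F_V\cdot\nabla_v$ and $Q$ preserve $\mathbb P_L$. Therefore $\xi$ satisfies (5) with right side $\Pi\int Rp\,dv$, where

$$
R=R_0+F_U\cdot\nabla_v(I-\Pi)f+F_{U-V}\cdot\nabla_v\Pi f-\varepsilon Qf,\qquad R_0=v\cdot\nabla_x\Pi(I-P)f .
$$

Because $\theta(t)\ge\theta_1>\theta_0$, multiplication by any fixed polynomial is uniformly bounded from $L^2_{\theta_0}$ to $L^2_{\theta(t)}$. Hence (H) and $H^s\subset L^\infty$ give

$$
\|R-R_0\|_{\theta}\le C(\delta_K+\|W\|). \tag{6}
$$

Expanding in the Hermite basis of $M_{\theta(t)}$ shows that $\|R_0\|_\theta\le CK\|\nabla_v(I-P)f\|_\theta$. The last norm is at most $\|\nabla_vf\|_\theta$ and tends to zero as $L\to\infty$. By dominated convergence, $\int_0^T\|R_0\|_\theta^2\,dt\le K^{-2s}$ for $L\ge L_0(K)$.

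Now test the equation for $\xi$ with $\xi/M_{\theta(t)}$. The transport and magnetic terms vanish, and we obtain

$$
\frac d{dt}\|\xi\|_\theta^2=\iint\frac{\xi^2}{M_\theta}\Big(\frac{E_V\cdot v}{\theta}-\frac{\dot\theta|v|^2}{2\theta^2}+\frac{3\dot\theta}{2\theta}\Big)-2\varepsilon\langle Q\xi,\xi\rangle_\theta+2\langle R,\xi\rangle_\theta .
$$

The bracket is at most $|E_V|^2/(2\dot\theta)+3\dot\theta/(2\theta)\le C$. Maxwell's equations give $\frac d{dt}\|W\|^2\le C\|W\|\|\xi\|_\theta$. Lemma 5(ii), (6) and Gronwall's inequality then yield

$$
\|\xi\|_\theta+\|W\|\le C\delta_K.
$$

Since $K^{3/2}\delta_K\to0$, Bernstein's inequality improves the assumed bound on $W$. So the solution exists on $[0,T]$, and both $L^\infty$ bounds hold. Finally, $\|f-\Pi Pf\|_\theta\le C(K^{-s}+L^{-1/2})$ by (4), and we enlarge $L_0$ if necessary. ∎

## 4. Finite propagation in the Hermite degree

Assume $N\ge AK^2$ for some $A>0$, and take $L\ge\max(3N,L_0(K))$. Let $G=\hat g$ be the coefficient sequence of $g$ in the *fixed* basis $p_n$. By Lemma 5(i) and Proposition 6,

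$$
\sup_{t,x}\sum_n\rho^{-2|n|}|G_n|^2\le C. \tag{7}
$$

Put $D=\hat f_h-1_\Lambda G$ and $Z=U_h-V$. Both vanish initially. Subtracting (5) from (2) gives

$$
\partial_tD+1_\Lambda\Pi\big(v\cdot\nabla_xD+\mathcal F[U_h]D+\mathcal F[Z]1_\Lambda G\big)+\varepsilon QD=S, \tag{8}
$$

where $S=1_\Lambda\Pi(v\cdot\nabla_x+\mathcal F[V])1_{\Lambda^c}G$.

The source $S$ is supported in $|n|\ge N$, and it involves only those $G_n$ with $|n|\le3N+1$. Thus $\|S\|\le CN\rho^{3N}$.

Fix $\mu>0$ and put $\lambda=\mu\sqrt N$. Define decreasing weights by

$$
w_j=\exp\Big(-\sum_{i=1}^j\operatorname{arsinh}\frac{\lambda}{2\sqrt i}\Big),\qquad\text{so that}\qquad \sqrt j\Big(\frac{w_{j-1}}{w_j}-\frac{w_j}{w_{j-1}}\Big)=\lambda. \tag{9}
$$

For $j\le3N$ we have $w_j\le\beta^{-j}$, where $\log\beta=\operatorname{arsinh}(\mu/\sqrt{12})$. Put

$$
Y_n=w_{|n|}D_n,\qquad X^2=\|Y\|^2+\|Z\|^2.
$$

**Proposition 7.** *Suppose $\beta>\rho$. As long as $t\le T$ and $\|Z\|_{L^\infty}\le1$,*

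$$
X\le CN\rho^{3N}w_N\exp\Big(T\big(\alpha\mu K\sqrt N+C_1N+C_\mu\sqrt N\big)\Big). \tag{10}
$$

*The constant $C_1$ is independent of $\mu$ and $A$. If $M=M_1$, then $C_1=0$.*

*Proof.* Multiply (8) by $w_{|n|}$ and pair with $Y$. The collision term has a favourable sign, and the source contributes at most $w_N\|S\|X$. Four terms remain.

*Transport.* On the Fourier mode $k$,

$$
v\cdot\nabla_x=iu\cdot k+i(b+b^*),\qquad b=\sum_i\alpha_ik_ia_i.
$$

Let $Y^j$ denote level $j$ of this mode of $Y$. The real part of the pairing is

$$
-\sum_{j\ge1}\Big(\frac{w_{j-1}}{w_j}-\frac{w_j}{w_{j-1}}\Big)\operatorname{Im}\langle bY^j,Y^{j-1}\rangle .
$$

By (F1) and (9), its modulus is at most $\alpha K\lambda\sum_j|Y^j||Y^{j-1}|$. The sum over $k$ is at most $\alpha K\lambda\|Y\|^2$.

*Force.* The matrix $\mathcal F[U_h]$ never lowers the level. Conjugation by decreasing weights therefore does not enlarge any of its blocks. Since $\|U_h\|_{L^\infty}\le C$, (F2) bounds this term by $C_1N\|Y\|^2$.

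If $M=M_1$, the magnetic part commutes with the weights and is skew. The bound then improves to $C\sqrt N\|Y\|^2$.

*Field error.* By (F2), (7) and $\beta>\rho$,

$$
\|w\,\mathcal F[Z]1_\Lambda G\|\le C\|Z\|\max_{j\le3N}(j+1)w_j\rho^j\le C_\mu\|Z\|.
$$

*Current error.* The current involves only levels $0$ and $1$, and $1/w_1\le1+\lambda$. Hence

$$
\tfrac12\tfrac d{dt}\|Z\|^2\le C(1+\lambda)\|Y\|\|Z\|.
$$

Adding these bounds and applying Gronwall's inequality gives (10). ∎

Whenever the right side of (10) is at most $e^{-cN}$, Bernstein's inequality gives $\|Z\|_{L^\infty}\le1/2$ for large $K$. The scheme is finite-dimensional and its unknowns are controlled by $X$. It therefore exists on $[0,T]$, and (10) holds there.

**Proof of Theorem 1.** Take $\theta_2=\theta$. Choose $\mu\ge1$ so that

$$
\log\beta\ge3\log\rho+C_1T+3,
$$

and put $A=(\alpha\mu T)^2$. Then (10) gives $X\le e^{-N}$ for large $K$.

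Let $\sigma=1/(2\mu)$. By (9), $1/w_m\le e^{\lambda\sqrt m}\le e^{N/2}$. Hence $\|1_{|n|\le m}D\|\le e^{-N/2}$.

Since $\theta>\alpha^2$, we have $M\le CM_\theta$. At each $x$, therefore,

$$
\|P_{m,\theta}(f_h-g)\|_{L^2_\theta}=\sup_{p\in\mathbb P_m}\frac{\int(f_h-g)p\,dv}{\|p\|_{L^2(M_\theta)}}\le C\sup_{p\in\mathbb P_m}\frac{\int(f_h-g)p\,dv}{\|p\|_{L^2(M)}}=C\,|1_{|n|\le m}D|.
$$

Proposition 6 now gives (3). ∎

**Proof of Theorem 2.** Take $\theta_2=1$. Then $\rho=1$ and $C_1=0$, so every $\mu>0$ is admissible. In case (b) we have $\varepsilon\le CN^{-2}\le K^{-2}$, so Proposition 6 applies in both cases.

Fix $\sigma\in(0,1-T/\sqrt A)$ and put $m=\lfloor\sigma^2N\rfloor$. Then

$$
\log\frac{w_m}{w_N}=N\int_{\sigma^2}^1\operatorname{arsinh}\frac{\mu}{2\sqrt y}\,dy+O(1)=N\big(\mu(1-\sigma)+O(\mu^3)\big)+O(1).
$$

The exponent in (10) is at most $\mu NT/\sqrt A+O(\sqrt N)$. For a small fixed $\mu$, we obtain $X/w_m\le e^{-cN}$. With Proposition 6, this gives

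$$
\|U_h-U\|+\|P_m(f_h-f)\|_1\le C\delta_K,\qquad \|U_h\|_{L^\infty}\le C. \tag{11}
$$

This proves (a).

For (b), let $P_\Lambda$ be the orthogonal projection in $L^2_1$ onto the modes in $\Lambda$. Put $\xi=f_h-\Pi P_\Lambda f$. Then

$$
\partial_t\xi+\Pi P_\Lambda(v\cdot\nabla_x+F_{U_h}\cdot\nabla_v)\xi+\varepsilon Q\xi=\Pi P_\Lambda R',
$$

where

$$
R'=(v\cdot\nabla_x+F_{U_h}\cdot\nabla_v)\Pi(I-P_\Lambda)f+F_U\cdot\nabla_v(I-\Pi)f+F_{U-U_h}\cdot\nabla_v\Pi f-\varepsilon Qf .
$$

After applying $P_\Lambda$, the first term has norm at most $CN^{1-\ell}$, by (F1), (F2) and (4). The other terms are $O(\delta_K)$, as in (6).

In the energy estimate, the force contributes at most $C\sqrt N\|\xi\|_1^2$. On $|n|>m$, the eigenvalues of $\varepsilon Q$ are at least $c\nu$. So for $C_*$ large,

$$
\tfrac12\tfrac d{dt}\|\xi\|_1^2\le-\sqrt N\|\xi\|_1^2+C\sqrt N\|P_m\xi\|_1^2+C(N^{1-\ell}+\delta_K)\|\xi\|_1 .
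$$

By (11), $\|\xi\|_1\le C(\delta_K+N^{1/2-\ell})\le C\delta_K$. The projection error is $O(K^{-s}+N^{-\ell})$, and $\varepsilon\le C\nu N^{-\ell}$. This proves (b). ∎

For Vlasov–Poisson, replace the two Maxwell energy estimates by the elliptic bounds $\|W\|\le C\|\xi\|_\theta$ and $\|Z\|\le\|Y\|$. Nothing else changes.

## 5. Proof of Theorem 3

### 5.1 An exact reduction

Let $\mathsf m$ be the standard one-dimensional Gaussian. Let $\mathcal D$ be the Fréchet space of smooth complex functions supported in $[-1,1]$. Choose smooth real functions $\mathcal E(t)$ and $b(t)$ with $b'=\mathcal E$, and set $J_a=-(\mathcal E'+b)\mathsf e_1$.

Take the initial data $U=(\mathcal E(0)\mathsf e_1,0)$ and

$$
f=\mathsf m(v_2)\mathsf m(v_3)\Big[\frac{1+v_3^2}{2}\,\mathsf m(v_1-b(0))+(v_3^2-1)\operatorname{Re}\sum_{k\ge1}e^{ikx_1}\phi_k(v_1)\Big]. \tag{12}
$$

Here $\phi_k\in\mathcal D$, and the sum is smooth and small enough that $f\ge0$.

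The second term carries no charge or current. So the solution of (1) has $U=(\mathcal E(t)\mathsf e_1,0)$, and $f$ is transported by an affine flow. It is global and nonnegative. It satisfies the regularity hypotheses of Theorem 2 with any $\theta_0\in(1/2,1)$.

The scheme has the same field. Indeed, in this field the chains of coefficients with fixed $(n_2,n_3)$ decouple. The chain $(0,0)$ is independent of $x$, with density $1$ and current $b(t)$. The only other nonzero chain is $(0,2)$.

That chain ends at $n_1=N$ or $n_1=N-2$. In this section, rename its last index $N$. Up to a constant factor, its $k$-th Fourier mode $y\in\mathbb C^{N+1}$ solves

$$
\dot y=\mathsf Ly,\qquad \mathsf L=-ikJ+\mathcal E(t)a^*-\varepsilon\operatorname{diag}(q(n)),\qquad y(0)=\mathsf H\phi_k. \tag{13}
$$

Here $a,a^*$ are the truncated one-dimensional matrices, $J=a+a^*$, and $\mathsf H\phi=(\int\phi p_n)_{n\le N}$. The $k$-th Fourier coefficient of $\int v_3^2f_h\,dv$ is $y_0$.

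We use the following classical facts [17].

- The eigenvalues $v_j$ of $J$ are the zeros of $p_{N+1}$. They satisfy $|v_j|\le2\sqrt N$ and $\max v_j\sim2\sqrt N$.
- Their gaps are at least $\pi/\sqrt{N+3/2}$.
- On $[-1,1]$, uniformly, $p_n(v)=(2/\pi n)^{1/4}e^{v^2/4}\big(\cos(\sqrt n\,v-n\pi/2)+o(1)\big)$.

Fix a nonzero $\chi\ge0$ in $\mathcal D$, and put $\zeta=\chi p_{N+1}/\int\chi p_{N+1}^2$. Then $\int\zeta p_{N+1}=1$. By the asymptotic formula and $p_n'=\sqrt n\,p_{n-1}$, each $C^j$ norm of $\zeta$ grows at most polynomially in $N$.

The untruncated versions of $\mathsf L$ and $\mathsf L^{\mathsf T}$ are the differential operators

$$
\mathcal L=-ikv-\mathcal E\partial_v-\varepsilon Q,\qquad \mathcal L'=-ikv+\mathcal E(\partial_v+v)-\varepsilon Q,
$$

where now $Q=(-\partial_v)^\ell(\partial_v+v)^\ell$. Both preserve $\mathcal D$. Truncation affects only the last row, so

$$
\mathsf L\mathsf H\zeta-\mathsf H\mathcal L\zeta=ik\sqrt{N+1}\,\mathsf e_N,\qquad
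\mathsf L^{\mathsf T}\mathsf H\zeta-\mathsf H\mathcal L'\zeta=(ik-\mathcal E)\sqrt{N+1}\,\mathsf e_N. \tag{14}
$$

Finally, put $\omega=(1+i\mathcal E/k)^{1/2}$ and $\mathsf R=\operatorname{diag}(\omega^n)$. Then

$$
\mathsf R^{-1}(-ikJ+\mathcal Ea^*)\mathsf R=-ik\omega J,\qquad \mathsf R^{-1}a^*\mathsf R=\omega^{-1}a^*. \tag{15}
$$

### 5.2 Part (a)

We first amplify a mode of large velocity. A small pulse in the field then transfers part of it to $y_0$.

Let $\varepsilon=0$. Fix a small $\delta>0$, and put $k=\lceil4\pi\sqrt N/\delta\rceil$. Let $\mathsf L,\mathcal L,\omega,\mathsf R$ correspond to $\mathcal E=1$, and put $\kappa=k\omega$. Then

$$
\operatorname{Re}\kappa\le2k,\qquad 0<\operatorname{Im}\kappa\le\tfrac12,\qquad \operatorname{Im}\kappa\to\tfrac12,\qquad 1\le|\omega|^N\le2 .
$$

In particular, (15) gives $\|e^{t\mathsf L}\|\le2e^{t\sqrt N}$ for $t\ge0$.

**Lemma 8.** *For large $N$, every sum $\Sigma(t)=\sum_jd_je^{-i\kappa v_jt}$ satisfies*

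$$
\max_{-\delta\le t\le\delta}|\Sigma(t)|\ge e^{-C_0\delta\sqrt N}\sum_j|d_j|,
$$

*where $C_0$ is an absolute constant.*

*Proof.* Normalize $\sum|d_j|=1$. Ingham's inequality [12] concerns exponential sums whose real frequencies have gaps at least $\gamma$. It bounds the mean square of such a sum over $|z|\le2\pi/\gamma$ below by $c\sum|d_j|^2$, with $c$ absolute.

The frequencies $kv_j$ have gaps at least $4\pi/\delta$. Hence $|\Sigma(z/\omega)|\ge c/\sqrt N$ for some real $z$ with $|z|\le\delta/2$. The point $t^\circ=z/\omega$ satisfies $|t^\circ|\le\delta/2$ and $|\operatorname{Im}t^\circ|\le\delta/(4k)$.

Consider

$$
h(t)=\log|\Sigma(t)|-4k\sqrt N\,|\operatorname{Im}t|-\delta\sqrt N .
$$

It is subharmonic and nonpositive in the upper and lower halves of the disc $|t|<\delta$. Also $h(t^\circ)\ge-3\delta\sqrt N$ for large $N$.

Seen from $t^\circ$, the diameter has harmonic measure bounded below by an absolute constant. The two-constants theorem gives $\max_{[-\delta,\delta]}h\ge-C_0\delta\sqrt N$. ∎

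**Lemma 9.** *Fix $t_*\in(0,1]$ and an integer $r$. If $\delta$ is small enough, then for all large $N$ there are $\phi\in\mathcal D$ and a real $\eta\in C_c^\infty(t_*/2,t_*)$ with the following properties. As $N\to\infty$,*

$$
\|\eta\|_{C^r}+\|e^{ikx}\phi\|_{C^r}\to0,
$$

*and the solution of (13) with $\mathcal E=1+\eta$ and $\phi_k=\phi$ satisfies $\max_{t\le t_*}|y_0(t)|\to\infty$.*

*Proof.* Let $u_j$ be real orthonormal eigenvectors of $J$. We have

$$
[J,a^*]=I-(N+1)\mathsf e_N\mathsf e_N^{\mathsf T}.
$$

Its diagonal and off-diagonal elements in this basis give

$$
u_j(N)^2=\frac1{N+1},\qquad |u_j^{\mathsf T}a^*u_l|=\frac1{|v_j-v_l|}\quad(j\ne l).
$$

Let $v_l$ be the largest eigenvalue. Since $\sum_ju_j(0)^2=1$, parity lets us choose $j$ with $v_j\le0$ and $|u_j(0)|\ge(N+1)^{-1/2}$.

Put $\psi=(-i\kappa v_l-\mathcal L)\zeta$. By (14) and (15),

$$
|u_l^{\mathsf T}\mathsf R^{-1}\mathsf H\psi|=k|\omega|^{-N}\ge1.
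$$

The function

$$
H(t_1,t_2)=\big(e^{t_1\mathsf L}a^*e^{t_2\mathsf L}\mathsf H\psi\big)_0
$$

is a double exponential sum. The coefficient of $e^{-i\kappa(v_jt_1+v_lt_2)}$ is

$$
\omega^{-1}u_j(0)\,(u_j^{\mathsf T}a^*u_l)\,(u_l^{\mathsf T}\mathsf R^{-1}\mathsf H\psi),
$$

which has modulus at least $c/N$.

Put $\bar t=3t_*/4$. Apply Lemma 8 in $t_1$ around $2\delta$, and then in $t_2$ around $\bar t$. We obtain $t_1\in[\delta,3\delta]$ and $t_2\in[\bar t-\delta,\bar t+\delta]$ with

$$
|H(t_1,t_2)|\ge e^{(\bar t-C_2\delta)\sqrt N},
$$

where $C_2$ is absolute.

Let $t=t_1+t_2\le\bar t+4\delta$. On $[0,t]$, the derivative of $\tau\mapsto H(t-\tau,\tau)$ is at most $N^Ce^{t\sqrt N}$ in modulus. On the interval $|\tau-t_2|\le e^{-(C_2+5)\delta\sqrt N}$, this function therefore differs from $H(t_1,t_2)$ by at most $\frac12|H(t_1,t_2)|$.

Let $\eta$ be a rescaled bump of one sign on that interval, with $\int\eta=\pm e^{-\bar t\sqrt N/3}$. For small $\delta$ we have $t\le t_*$, $\operatorname{supp}\eta\subset(t_*/2,t_*)$ and $\|\eta\|_{C^r}\to0$.

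With initial value $\mathsf H\psi$, the Duhamel series gives

$$
y_0(t)=(e^{t\mathsf L}\mathsf H\psi)_0+\int\eta(\tau)H(t-\tau,\tau)\,d\tau+O\big(N^Ce^{(\bar t/3+4\delta)\sqrt N}\big).
$$

The integral has modulus at least $\frac12e^{(2\bar t/3-C_2\delta)\sqrt N}$. For one of the two signs of $\eta$, the sum of the first two terms is at least this large. For small $\delta$ it dominates the remainder. Taking $\phi=e^{-\bar t\sqrt N/3}\psi$ finishes the proof. ∎

Since $N/K^2\to0$, for every fixed $\delta$ we eventually have $k\le K/2$ along the given sequence. For $i=1,2,\dots$, apply Lemma 9 with $r=i$ and $t_*=T_i:=2^{-i}\min(T,1)$. Choose $N_i$ in the sequence so large that:

- the wavenumbers $k_i$ increase;
- $\max_{t\le T_i}|y_0|\ge i+1$;
- the $C^i$ norms of $\eta_i$ and $e^{ik_ix}\phi_{k_i}$ are at most $\epsilon_i$.

Here $\epsilon_i\le c2^{-i}$ is chosen after the earlier stages.

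Set $\mathcal E=1+\sum_i\eta_i$, and use all the $\phi_{k_i}$ in (12). These data are smooth. At stage $i$, the pulses from earlier stages vanish on $[0,T_i]$. By continuous dependence for (13), those from later stages change $y_0$ by less than $1$, provided the $\epsilon_i$ decrease fast enough.

Thus, for $N=N_i$, a Fourier coefficient of $\int v_3^2f_h\,dv$ reaches modulus $i$. This proves (a). ∎

### 5.3 Part (b)

Take $k=1$, $\mathcal E=\cos t$ and $b=\sin t$, so that $J_a=0$. We start at a time $t_0\in[0,1]$, which only shifts the phase of this plasma oscillation. Let $\Phi(t,t_0)$ be the propagator of (13). Put

$$
\mathcal M_N(t_0,\phi)=\int_{t_0}^{t_0+T}\!\!\int_{-1}^1\Big|\sum_n(\Phi(t,t_0)\mathsf H\phi)_n\,p_n(v)\Big|\,dv\,dt .
$$

It suffices to find $(t_0,\phi)$ for which $\mathcal M_N$ is unbounded. We can then scale $\phi$ so that (12) is nonnegative.

Suppose there is no such pair. We derive contradictory bounds for the corner entry $\Gamma=\mathsf e_N^{\mathsf T}\Phi\,\mathsf e_N$.

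*Step 1: a polynomial upper bound.* Each $\mathcal M_N$ is continuous on $[0,1]\times\mathcal D$ and is a seminorm in $\phi$. Baire's theorem gives an open interval $I$ and an integer $r$ such that

$$
\mathcal M_N(t_0,\phi)\le C\|\phi\|_{C^r}\qquad\text{for all }N\text{ and all }t_0\in I.
$$

On $\Omega=\{t_0\in I,\ t_0<t<t_0+T\}$, it follows that

$$
\|(\mathsf H\psi)^{\mathsf T}\Phi\,\mathsf H\phi\|_{L^1(\Omega)}\le C\|\psi\|_{C^0}\|\phi\|_{C^r}\qquad(\phi,\psi\in\mathcal D). \tag{16}
$$

In $\Gamma$, express the right factor $\mathsf e_N$ by the first identity in (14), at time $t_0$. Express the left factor by the second identity, at time $t$. Then use $\mathsf L(t)\Phi=\partial_t\Phi$ and $\Phi\mathsf L(t_0)=-\partial_{t_0}\Phi$.

This writes $\Gamma$ as a finite combination of derivatives, of order at most two, of the functions in (16). The coefficients are smooth, with derivatives bounded uniformly in $N$. The functions $\phi,\psi$ that occur are among $\zeta$, $v\zeta$, $\zeta'$ and $\varepsilon Q\zeta$. Hence

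$$
\Big|\iint\Gamma\varphi\,dt\,dt_0\Big|\le CN^C\|\varphi\|_{C^2}\qquad(\varphi\in C_c^2(\Omega)). \tag{17}
$$

*Step 2: a superpolynomial lower bound.* Fix $t_0\in I$. Put $\omega=(1+i\cos t_0)^{1/2}$ and $\gamma=2\operatorname{Im}\omega$, so that $\gamma\ge2/5$. Set $\tau=\sqrt{N+1}\,(t-t_0)$ and

$$
z_j(\tau)=e^{\varepsilon q(N)(t-t_0)}\,\omega^j\,(\Phi(t,t_0)\mathsf e_N)_{N-j},
$$

extended by zero for $j>N$. By (15),

$$
z'=(-i\omega S_N+\Delta+\mathcal P(\tau))z,\qquad z(0)=\mathsf e_0 .
$$

The three operators on $\ell^2(\mathbb N)$ are as follows.

- $S_N$ is the Jacobi matrix with zero diagonal and off-diagonal entries $\sqrt{(N-j)_+/(N+1)}$.
- $\Delta$ is diagonal. For $j\le N$ its entries are $\varepsilon(q(N)-q(N-j))/\sqrt{N+1}\in[0,Cc_*j/N]$. The others are zero.
- $\mathcal P$ comes from $\cos t-\cos t_0$, and $\|\mathcal P(\tau)\|\le\tau/\sqrt N$.

The quadratic form of $S_N$ is bounded above by that of the diagonal matrix with entries $2\sqrt{(1-j/(N+1))_+}$. So for small $c_*$,

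$$
\operatorname{Re}(-i\omega S_N+\Delta)\le\gamma .
$$

For $\tau'\le\tau\le N^{1/4}$, the propagator of the equation for $z$ thus has norm at most $Ce^{\gamma(\tau-\tau')}$.

Let $S_\infty$ be the Jacobi matrix with off-diagonal entries $1$, and put $\tilde z=e^{-i\omega\tau S_\infty}\mathsf e_0$. Then $|\tilde z|\le e^{\gamma\tau}$. Since $[\operatorname{diag}(j),S_\infty]$ is bounded, also $|(j\tilde z_j)_j|\le C\tau e^{\gamma\tau}$. Consequently

$$
|(S_N-S_\infty)\tilde z|+|\Delta\tilde z|\le CN^{-1}(1+\tau)e^{\gamma\tau}.
$$

Duhamel's formula now gives

$$
|z-\tilde z|\le C\tau^2N^{-1/2}e^{\gamma\tau}\qquad(1\le\tau\le N^{1/4}).
$$

The spectral measure of $S_\infty$ at $\mathsf e_0$ is the semicircle law. Hence $\tilde z_0=J_1(2\omega\tau)/(\omega\tau)$, where $J_1$ is the Bessel function. Its standard asymptotics give $|\tilde z_0|\ge c\tau^{-3/2}e^{\gamma\tau}$ for large $\tau$.

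Take $\tau=N^{1/8}$, and let $t$ be the corresponding time. The error $|z-\tilde z|$ is then negligible compared with $|\tilde z_0|$. For small $c_*$ we obtain

$$
|\Gamma(t,t_0)|\ge cN^{-3/16}\,\Xi,\qquad \Xi:=e^{\gamma\tau-\varepsilon q(N)(t-t_0)}\ge e^{N^{1/8}/5}.
$$

In the coordinates (15), with this fixed $\omega$, we have $\|\Phi(t,t_0)\|\le C\Xi$, and $\|\mathsf L\|\le C\sqrt N$ at all times. So $\Gamma$ varies by at most $CN^{-1/2}\Xi$ on the disc of radius $1/N$ about $(t,t_0)$. This disc lies in $\Omega$ for large $N$. A nonnegative bump $\varphi$ supported in it contradicts (17). ∎

## 6. Proof of Theorem 4

We use the Maxwell–Boltzmann weight $e^{\Psi}$, which is familiar from kinetic Fokker–Planck theory. See [3] for its use with a stationary potential in Hermite discretizations. Here we take the time-dependent potential of the exact solution.

For any real $D(x)$ supported in $\Lambda$, put $\mathbf j=\langle a^*D,D\rangle_{\ell^2}$. Since $E=-\nabla\Psi$,

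$$
\int e^\Psi\big\langle(a+a^*)\cdot\nabla_xD-E\cdot a^*D,\ D\big\rangle\,dx=\int\nabla\cdot(e^\Psi\mathbf j)\,dx=0. \tag{18}
$$

The truncation produces no boundary term in this identity.

The hypotheses, Poisson's equation and the continuity equation show that $\Psi$, $\partial_t\Psi$ and $\nabla E$ are bounded. The scheme is a symmetric hyperbolic system with constant principal part, and its nonlinearity is locally Lipschitz on $H^1$. Its solution therefore persists while its $H^1$ norm is bounded.

Put $D=\hat f_h-1_\Lambda\hat f$ and $Z=E_h-E$. Then

$$
\partial_tD+1_\Lambda\big((a+a^*)\cdot\nabla_xD-E\cdot a^*D\big)=R,
$$

where

$$
R=1_\Lambda\big(Z\cdot a^*\hat f+Z\cdot a^*D+a\cdot\nabla_x1_{\Lambda^c}\hat f\big).
$$

Define

$$
X^2=\int e^\Psi\big(|D|^2+N^{-1}|\nabla_xD|^2\big)\,dx.
$$

Apply (18) to $D$ and, by density, to $\nabla_xD$. The commutator $\nabla E\cdot a^*D$ has norm at most $C\sqrt N\|D\|$. This gives

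$$
\dot X\le C\big(X+\|R\|+N^{-1/2}\|\nabla_xR\|\big).
$$

Elliptic regularity gives $\|Z\|_{H^1}\le CX$ and $\|Z\|_{H^2}\le C\sqrt NX$. We use $H^2\subset L^\infty$, the product estimate $H^2\cdot H^1\subset H^1$, and (4). The three terms of $R$ then contribute at most $CX$, $CNX^2$ and $CN^{-(r-1)/2}$ respectively. Thus

$$
\dot X\le C\big(X+NX^2+N^{-(r-1)/2}\big),\qquad X(0)=0 .
$$

As long as $NX\le1$, Gronwall's inequality gives $X\le CN^{-(r-1)/2}$. Since $r\ge4$, this yields $NX\le CN^{-1/2}$. For large $N$ the bound therefore holds on all of $[0,T]$. Adding the projection error (4) completes the proof. ∎
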